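\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\U}{\mathbf U}
\newcommand{\Ui}{\mathbf U^\imath}
\newcommand{\A}{\mathbf A}
\newcommand{\T}{\mathbf T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\In}{\operatorname{In}}
\newcommand{\Out}{\operatorname{Out}}

\begin{document}

\title[Quiver mutation and $\imath$quantum groups]{Quiver mutation for quantum groups and split $\imath$quantum groups via braid group symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

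\begin{abstract}
We attach a quantum group and a split $\imath$quantum group to a quiver with oriented cycles, by adding to the Serre relations a commutation relation for each chordless cycle. Mutation at an arbitrary vertex is shown to induce isomorphisms given by closed formulas, whenever both quivers are admissible. These extend the isomorphisms defined by reflection functors at sinks. Consequently every quiver of finite cluster type yields a presentation of the Drinfeld--Jimbo quantum group, and of the split $\imath$quantum group, of that type.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

A quantum group $\U$ carries Lusztig's braid group symmetries \cite{Lus93}, which Ringel realized through reflection functors on Hall algebras \cite{Rin96}. For $\imath$quantum groups $\Ui$, such symmetries were found by Kolb and Pellegrini \cite{KP11} in finite type. Lu and Wang \cite{LW22} obtained closed formulas in quasi-split symmetric Kac--Moody type (with $c_{i,\tau i}$ even) from reflection functors on $\imath$Hall algebras. Wang and Zhang \cite{WZ23} then treated every finite type.

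In the Hall algebra picture, a symmetry is an isomorphism between the algebras of two quivers $Q$ and $s_kQ$, and $k$ has to be a sink. Reflection at a sink is a special case of the mutation $\mu_k$ of Fomin and Zelevinsky \cite{FZ03}, which is defined at every vertex. Mutation creates oriented cycles, and then the Serre relations of the underlying graph no longer define the same algebra.

For groups and Lie algebras, the missing relations are known. Barot and Marsh \cite{BM15} presented a finite Weyl group in terms of any quiver in its mutation class, using one relation for each chordless cycle. This was lifted to braid groups in \cite{GM17, HHLP17}, and extended to affine Weyl groups in \cite{FT16}. Serre presentations of simple Lie algebras with cycle relations appear in \cite{BKL06, PR19}, and their behavior under mutation was studied by Grant and Morigi \cite{GMo24}.

\subsection{The goal}

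In this paper we quantize these presentations, both for $\U$ and for split $\Ui$, and we extend the reflection isomorphisms from sinks to arbitrary vertices. We know of no earlier presentation of this kind for either family.

A new datum is needed for $\U$. In the Lie algebra case each arrow carries a sign, which records whether the Serre relations tie $e_i$ to $e_j$ or to $f_j$. Lusztig's exchange of $E_i$ and $F_i$ has infinite order, so the sign must be replaced by an integer. These integers turn out to obey the graded mutation rule of Amiot and Oppermann \cite{AO14}.

\subsection{The main results}

Our quivers have at most one arrow between two vertices, and each vertex $i$ has a length $d_i\in\{1,2\}$. The class of \emph{admissible} quivers (Definition~\ref{def:adm}) contains all quivers of finite cluster type other than $G_2$. When all $d_i=1$, admissibility just means that every chordless cycle is oriented. A \emph{grading} assigns integers to the arrows so that each chordless cycle has total degree $1$.

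To a graded admissible quiver $Q$ we attach algebras $\U(Q)$ and $\Ui(Q)$ in Definition~\ref{def:alg}. Write $[x,y]_v=xy-vyx$. If all $d_i=1$, then $\Ui(Q)$ is generated by elements $B_i$ subject to
\begin{align*}
B_iB_j-B_jB_i&=0 &&\text{if $i,j$ are not adjacent},\\
B_i^2B_j-[2]B_iB_jB_i+B_jB_i^2&=-v^{-1}B_j &&\text{if $i,j$ are adjacent},
\end{align*}
and, for each chordless cycle $i_1\to i_2\to\cdots\to i_n\to i_1$, to
\begin{equation}\label{eq:cycle}
\Big[\,[\cdots[[B_{i_1},B_{i_2}]_v,B_{i_3}]_v\cdots,B_{i_{n-1}}]_v,\ B_{i_n}\Big]=0.
\end{equation}

Below, $\A$ stands for either $\U$ or $\Ui$. Accordingly, $X_i$ stands for $(E_i,F_i,K_i)$ or for $B_i$. We denote by $T_{X_k}(X_i)$ the result of applying the rank two formula for a braid group symmetry; see \S\ref{subsec:links}.

\begin{thmA}[Theorem~\ref{thm:mut}]
Let $Q$ be a graded admissible quiver, and let $k$ be a vertex such that $Q'=\mu_kQ$ is admissible. There is an isomorphism $\A(Q')\to\A(Q)$ given by
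\[
X'_i\longmapsto
\begin{cases}
T_{X_k}(X_i) & \text{if $Q$ has an arrow } i\to k,\\
X_i & \text{otherwise.}
\end{cases}
\]
\end{thmA}

\begin{thmB}[Theorem~\ref{thm:finite}]
Let $Q$ be mutation equivalent to an orientation of a Dynkin diagram $\Gamma\neq G_2$. Then $Q$ admits a grading. For every grading, $\U(Q)$ is isomorphic to the quantum group of type $\Gamma$, and $\Ui(Q)$ is isomorphic to the split $\imath$quantum group of type $\Gamma$.
\end{thmB}

In type $G_2$ the mutation class consists of Dynkin quivers, so there is nothing to prove.

\begin{thmC}[Corollary~\ref{cor:sym}]
In the setting of Theorem A, the closed formulas for the braid group symmetry at $k$ define an automorphism of $\A(Q)$. Up to regrading, it is the composite of the two isomorphisms attached to $\mu_k\mu_k$.
\end{thmC}

These results have a limited scope. Theorem A applies in some infinite types, but it does not treat multiple arrows or non-oriented cycles, and hence does not cover whole affine mutation classes. Quasi-split types other than the split and diagonal ones are not treated. We also do not settle the harder question of whether all Serre generating systems of these algebras come from braid group symmetries.

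\subsection{Our approach}

The analysis of how chordless cycles change under mutation follows Barot and Marsh \cite{BM15}, and the overall strategy is that of \cite{GM17}. A relation between braid group elements does not by itself imply a relation between algebra generators, however. We also cannot assume that the new algebras carry any symmetries.

We get around this by writing each cycle relation as the commutation of two root vectors, attached to two complementary arcs of the cycle. Every manipulation then takes place in a subalgebra generated by a Dynkin configuration, where the known symmetries are available. The same proof therefore works for $\U$ and for $\Ui$.

\subsection{The organization}

Section~\ref{sec:prelim} recalls the braid group symmetries and sets up the rank two and rank three calculus. Section~\ref{sec:alg} defines the algebras of a quiver. Theorems A and C are proved in Section~\ref{sec:mut}. Section~\ref{sec:finite} contains Theorem B, examples, and a comparison with quantum tori.

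\section{Braid group symmetries}\label{sec:prelim}

\subsection{Quantum groups and split $\imath$quantum groups}

Let $\Gamma$ be a finite simple graph whose vertices have lengths $d_i\in\{1,2\}$. An edge is \emph{simple} if its ends have equal lengths, and \emph{double} otherwise. The Cartan matrix of $\Gamma$ has $c_{ii}=2$, has $c_{ij}=-\max(1,d_j/d_i)$ for adjacent $i,j$, and has $c_{ij}=0$ otherwise. Set $v_i=v^{d_i}$ and $[n]_i=(v_i^n-v_i^{-n})/(v_i-v_i^{-1})$. All algebras are over $\Q(v)$.

The quantum group $\U_\Gamma$ is generated by $E_i,F_i$ and commuting invertible elements $K_i$. These satisfy the quantum Serre relations and
\[
K_iE_j=v_i^{c_{ij}}E_jK_i,\qquad K_iF_j=v_i^{-c_{ij}}F_jK_i,\qquad
[E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{v_i-v_i^{-1}}.
\]
The split $\imath$quantum group $\Ui_\Gamma$, with the distinguished parameters $\varsigma_i=-v_i^{-2}$, is generated by elements $B_i$. Its defining relations \cite{CLW21}, for $c_{ij}=0,-1,-2$ respectively, are
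\begin{gather*}
B_iB_j=B_jB_i,\\
B_i^2B_j-[2]_iB_iB_jB_i+B_jB_i^2=-v_i^{-1}B_j,\\
B_i^3B_j-[3]_iB_i^2B_jB_i+[3]_iB_iB_jB_i^2-B_jB_i^3=-v_i^{-1}[2]_i^2(B_iB_j-B_jB_i).
\end{gather*}
In both cases each defining relation involves at most two vertices.

\subsection{Nodes and symmetries}

Fix one of the two cases $\A=\U$, $\A=\Ui$. A \emph{node of length $d$} in an algebra $R$ is the following datum.
\begin{itemize}
\item For $\A=\U$, it is a triple $X=(E,F,K)$ satisfying the relations of $\U_{v^d}(\mathfrak{sl}_2)$. Its \emph{shift} is the node $X[1]=(-FK,\,-K^{-1}E,\,K^{-1})$.
\item For $\A=\Ui$, it is an element $X=B$, and $X[1]=X$.
\end{itemize}
The shift is invertible and commutes with algebra homomorphisms. All the nodes $X[n]$, $n\in\Z$, generate the same subalgebra. We write $x_i$ for the standard nodes of $\A_\Gamma$.

We use the symmetries $T''_{i,1}$ of \cite[Chapters 37, 39]{Lus93} for $\U$. For $\Ui$ we use their counterparts from \cite{KP11, LW22, WZ23}. The properties we need from these sources are as follows.

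\begin{proposition}\label{prop:known}
Let $\Gamma$ be of finite type. There are automorphisms $\T_i$ of $\A_\Gamma$ which satisfy the braid relations and have the following properties.
\begin{enumerate}
\item $\T_i(x_i)=x_i[1]$, and $\T_i(x_j)=x_j$ if $c_{ij}=0$.
\item For adjacent $i,j$, the nodes $\T_i^{\pm1}(x_j)$ are given by formulas in $x_i,x_j$ which depend only on $d_i,d_j$.
\item $\T_i\T_j(x_i)=x_j$ for a simple edge, and $\T_i\T_j\T_i(x_j)=x_j$ for a double edge.
\end{enumerate}
\end{proposition}

For a simple edge, the formulas in (2) read $\T_i(B_j)=[B_j,B_i]_{v_i}$ and
\[
\T_i(E_j,F_j,K_j)=\big(E_iE_j-v_i^{-1}E_jE_i,\ F_jF_i-v_iF_iF_j,\ K_iK_j\big).
\]

\subsection{Links and twists}\label{subsec:links}

Let $X,Y$ be nodes in $R$. We write $X\perp Y$ if all their components commute. This condition is not affected by shifts.

We write $X\sim Y$ if $x_1\mapsto X$, $x_2\mapsto Y$ defines a homomorphism $f$ from the algebra of the connected rank two graph with these lengths. In that case we set $T_X^{\pm1}(Y)=f\T_1^{\pm1}(x_2)$.

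\begin{lemma}\label{lem:shift}
If $X\sim Y$, then for all $n\in\Z$ we have $X[n]\sim Y[n]$ and $T^{\pm1}_{X[n]}(Y[n])=T_X^{\pm1}(Y)[n]$.
\end{lemma}

\begin{proof}
Let $D=\T_{w_0}\nu$, where $\nu$ is the diagram involution in type $A_2$ and the identity in type $B_2$. By Proposition~\ref{prop:known}(1),(3), we have $D(x_i)=x_i[1]$. By the braid relation, $D$ commutes with both $\T_i$. Hence $fD^n$ is the homomorphism attached to $(X[n],Y[n])$, and
\[
fD^n\T_1^{\pm1}(x_2)=f\T_1^{\pm1}(x_2[n])=T_X^{\pm1}(Y)[n].\qedhere
\]
\end{proof}

We write $X\sim_pY$, and speak of a \emph{link of degree $p$}, if $X[p]\sim Y$. This is equivalent to $Y\sim_{-p}X$. For such a link we set $T_X^{\pm1}(Y)=T_{X[p]}^{\pm1}(Y)$. The degree of a link will always be specified by the way the link was obtained. By Lemma~\ref{lem:shift}, shifting $X$ does not change $T_X^{\pm1}(Y)$, while shifting $Y$ shifts it by the same amount.

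Suppose that nodes $X_i$ are indexed by the vertices of a graph $\Gamma$ of finite type. Suppose they are linked along the edges and orthogonal otherwise. As $\Gamma$ is a forest, we can shift the nodes so that all links have degree $0$. This gives a homomorphism $f:\A_\Gamma\to R$, and we call the process \emph{straightening}. For any automorphism $g$ of $\A_\Gamma$, the nodes $fg(x_i)$ satisfy the relations of $\Gamma$ again. For adjacent $i,j$ we have
\begin{equation}\label{eq:natural}
T^{\pm1}_{fg(x_i)}\big(fg(x_j)\big)=fg\T_i^{\pm1}(x_j).
\end{equation}

\begin{lemma}\label{lem:calc}
Let $e,e'\in\{\pm1\}$. In \textup{(c)} and \textup{(d)}, assume that at most one of the two links is double.
\begin{enumerate}
\item[(a)] If $X\sim_pY$, then $X\sim_{p+e}T_X^e(Y)$ and $T_X^{-e}T_X^e(Y)=Y$.
\item[(b)] If $X\sim_pY$ is simple, then $T_Y(X)=T_X^{-1}(Y)[-p]$.
\item[(c)] If $X$ is linked to $Y$ and to $Z$, and $Y\perp Z$, then $T_X^e(Y)\perp T_X^e(Z)$.
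\item[(d)] If $X$ is linked to $Y$, $Y\sim_pZ$ and $X\perp Z$, then $T_X^e(Y)\sim_pZ$ and $T_Z^{e'}T_X^e(Y)=T_X^eT_Z^{e'}(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case the nodes form a graph of finite type, so we may straighten them. Parts (a), (c) and (d) follow from \eqref{eq:natural}, with $g$ the $e$-th power of the symmetry at $X$. In (d) we also use that the symmetries at $X$ and $Z$ commute, and that each fixes the other node. Part (b) is the identity $\T_2(x_1)=\T_1^{-1}(x_2)$ from Proposition~\ref{prop:known}(3).
\end{proof}

We write $X\approx Y$ when two nodes agree up to a shift.

\section{The algebras of a quiver}\label{sec:alg}

\subsection{Admissible quivers}

A \emph{quiver} is an orientation of a graph as in Section~\ref{sec:prelim}. It encodes the skew-symmetrizable matrix with $b_{ij}=|c_{ij}|$ and $b_{ji}=-|c_{ji}|$ for each arrow $i\to j$, and with zeros elsewhere. A \emph{chordless cycle} is a full subquiver whose underlying graph is a cycle.

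\begin{definition}\label{def:adm}
A quiver is \emph{admissible} if the following conditions hold.
\begin{enumerate}
\item[(A1)] Every chordless cycle is oriented.
\item[(A2)] A chordless cycle containing vertices of both lengths has at most four vertices.
\item[(A3)] Any two double arrows with a common vertex lie in a triangle.
\end{enumerate}
A \emph{grading} is a function $\deg$ from arrows to $\Z$ whose sum over each chordless cycle is $1$.
\end{definition}

A \emph{cut} of a chordless cycle is a decomposition of its vertices into two nonempty directed paths $P,P'$, each consisting of vertices of a single length. A cycle of constant length can be cut at any two of its arrows. By (A2) and (A3), a cycle with both lengths has a unique cut, and its parts have sizes $2,1$ or $2,2$.

\subsection{Root vectors along paths}

Suppose nodes $X_i$ in $R$ satisfy
\begin{equation}\label{eq:R}
X_i\sim_{\deg(a)}X_j\ \text{ for each arrow } a:i\to j,\qquad
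X_i\perp X_j\ \text{ for non-adjacent } i\ne j.
\end{equation}
Let $P=(1\to2\to\cdots\to m)$ be a full subquiver of constant length. Straighten it, and define, up to shift,
\[
[P]=f\,\T_m\cdots\T_2(x_1).
\]
Repeated use of $\T_{a+1}(x_a)=\T_a^{-1}(x_{a+1})$ gives
\begin{equation}\label{eq:two}
\T_m\cdots\T_2(x_1)=\T_1^{-1}\T_m\cdots\T_3(x_2)=\T_1^{-1}\cdots\T_{m-1}^{-1}(x_m).
\end{equation}

Let $Pa$ or $aP$ denote $P$ extended by a vertex $a$ at its end or at its start. Assume that the extension is again a full subquiver which is a directed path of constant length. By \eqref{eq:two} and Lemma~\ref{lem:calc}(a),(d), the node $X_a$ is then linked to $[P]$ and to the extended node, and
\begin{equation}\label{eq:extend}
[Pa]\approx T_{X_a}([P]),\qquad [aP]\approx T_{X_a}^{-1}([P]).
\end{equation}

\begin{definition}\label{def:alg}
Let $Q$ be a graded admissible quiver. The algebra $\A(Q)$ is generated by nodes $X_i$ of length $d_i$, for $i$ a vertex of $Q$. The defining relations are \eqref{eq:R} together with
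\begin{equation}\label{eq:C}
[P]\perp[P']\qquad\text{for each cut $P,P'$ of each chordless cycle.}
\end{equation}
\end{definition}

The algebra $\Ui(Q)$ does not involve the grading, because the shift is trivial in that case.

\subsection{Independence of choices}

\begin{lemma}\label{lem:cut}
Assume \eqref{eq:R}. If \eqref{eq:C} holds for one cut of a chordless cycle, then it holds for all of its cuts.
\end{lemma}

\begin{proof}
We may assume that the cycle has constant length. Consider a cut of the form $P,\ aW$ with $W$ nonempty, and suppose $[P]\perp[aW]$. Both $Pa$ and $aW$ omit a vertex of the cycle, so they are full subquivers which are paths. Thus $X_a$ is linked to both $[P]$ and $[aW]$. Applying $T_{X_a}$, we get $[Pa]\perp[W]$ from Lemma~\ref{lem:calc}(a),(c) and \eqref{eq:extend}.

This step moves one of the two cutting points forward by one arrow. It is allowed whenever the two points remain distinct. Any cut can be reached from any other by such steps.
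\end{proof}

In particular, when all $d_i=1$, the relations \eqref{eq:C} for $\Ui(Q)$ amount to \eqref{eq:cycle}.

\begin{lemma}\label{lem:gauge}
Up to shifting the generating nodes, $\A(Q)$ does not depend on the grading.
\end{lemma}

\begin{proof}
The chordless cycles of a graph generate its first homology. Hence the difference of two gradings has the form $(i\to j)\mapsto n_j-n_i$ for some integers $n_i$. Replacing each $X_i$ by $X_i[n_i]$ changes the degrees in \eqref{eq:R} by exactly this amount, and it does not affect \eqref{eq:C}.
\end{proof}

\section{Mutation}\label{sec:mut}

\subsection{Graded mutation}

Fix a graded admissible quiver $Q$ and a vertex $k$. Put $\In=\{i\mid i\to k\}$ and $\Out=\{j\mid k\to j\}$. By (A1), there are no arrows inside $\In$, none inside $\Out$, and none from $\In$ to $\Out$.

Call a pair $(i,j)\in\In\times\Out$ \emph{special} if $d_i=d_j\ne d_k$. For a special pair there is an arrow $j\to i$, by (A3). For a non-special pair we have $d_k\in\{d_i,d_j\}$.

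Write $p_i=\deg(i\to k)$ and $r_j=\deg(k\to j)$. An arrow $j\to i$ closes a triangle, so it has degree $1-p_i-r_j$. The mutation $Q'=\mu_kQ$ and its degrees are obtained as follows; compare \cite{FZ03, AO14}.
\begin{enumerate}
\item[(M1)] Replace $i\to k$ by $k\to i$ of degree $1-p_i$. Replace $k\to j$ by $j\to k$ of degree $-r_j$.
\item[(M2)] For a non-special pair $(i,j)$, delete the arrow $j\to i$ if it exists. Otherwise add an arrow $i\to j$ of degree $p_i+r_j$.
\item[(M3)] For a special pair $(i,j)$, replace $j\to i$ by $i\to j$ of degree $p_i+r_j$.
\end{enumerate}
All other arrows keep their degrees. From now on we assume that $Q'$ is admissible.

\subsection{Chordless cycles}

The next lemma is a version of the analysis in \cite[\S2]{BM15}. In it, $i\in\In$ and $j\in\Out$.

\begin{lemma}\label{lem:cycles}
Each chordless cycle $C'$ of $Q'$ is of one of the following kinds.
\begin{enumerate}
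\item[(I)] $C'$ is a triangle $k\to i\to j\to k$, and $i,j$ are not adjacent in $Q$.
\item[(II)] $C'$ is a triangle $k\to i\to j\to k$, and $(i,j)$ is special.
\item[(III)] $C'$ has at least four vertices and contains $j\to k\to i$. The pair $(i,j)$ is not special, and $C'\setminus\{k\}$ is a chordless cycle of $Q$ containing $j\to i$.
\item[(IV)] $C'$ avoids $k$, contains at most one neighbor of $k$, and is a chordless cycle of $Q$.
\item[(V)] $C'$ avoids $k$ and contains exactly two neighbors of $k$, joined by an arrow $i\to j$. The pair $(i,j)$ is not special, and $C'\cup\{k\}$ is a chordless cycle of $Q$.
\end{enumerate}
Moreover, the degrees in \textup{(M1)--(M3)} define a grading of $Q'$.
\end{lemma}

\begin{proof}
Suppose $k\in C'$. Since $C'$ is oriented, it contains a path $j\to k\to i$. Its other vertices are not neighbors of $k$, so the arrows at those vertices are the same in $Q$ and $Q'$. Now (M2) and (M3) give (I), (II) or (III).

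Suppose $k\notin C'$, and let $S$ be the set of neighbors of $k$ in $C'$. If $|S|\le1$, we have (IV).

Assume $|S|\ge2$ and that $S$ is not a pair of adjacent vertices. Then each arc of $C'$ between consecutive elements of $S$ forms a chordless cycle with $k$. By (A1), $Q'$ has an arrow from $k$ to the start of the arc, and an arrow from the end of the arc to $k$. But each element of $S$ ends one arc and starts the next, which is a contradiction.

So $S$ is a pair of adjacent vertices, and by (A1) it is joined by an arrow $i\to j$. If $(i,j)$ were special, the vertices of $C'$ would span a chordless cycle of $Q$ with just one arrow reversed. This is excluded by (A1). Hence $i,j$ are not adjacent in $Q$, and we have (V).

It remains to compute the degree of $C'$.
\begin{itemize}
\item In (I) and (II), it is $(1-p_i)+(p_i+r_j)-r_j=1$.
\item In (III), an arrow of degree $1-p_i-r_j$ has been replaced by a path of the same degree.
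\item In (IV), nothing has changed.
\item In (V), a path of degree $p_i+r_j$ has been replaced by an arrow of the same degree.\qedhere
\end{itemize}
\end{proof}

\subsection{The mutated nodes}

Write $T_i$ for $T_{X_i}$. In $\A(Q)$, put
\[
X_i'=T_k(X_i)\quad(i\in\In),\qquad X_m'=X_m\quad(m\notin\In).
\]
We first treat special pairs, for which the computation takes place in type $B_3$ or $C_3$.

\begin{lemma}\label{lem:special}
If $(i,j)$ is special, then $X_i'\sim_{p_i+r_j}X_j$ and $T_j(X_i')\perp X_k$.
\end{lemma}

\begin{proof}
After shifting $X_i$ and $X_j$, we may assume $p_i=r_j=0$. Then $X_j\sim_1X_i$. Put $Y=T_i(X_j)$. By Lemma~\ref{lem:calc}(a), we have $Y\sim X_i$ and $X_j=T_i^{-1}(Y)$. The relation \eqref{eq:C} for the triangle says that $Y\perp X_k$.

So $X_k,X_i,Y$ define a homomorphism $f$ from the algebra of type $B_3$ or $C_3$. Denote the corresponding standard nodes by $z,x,y$, and the symmetries at them by $a,b,c$. Proposition~\ref{prop:known} gives
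\begin{gather*}
ac=ca,\qquad a(y)=y,\qquad c(z)=z,\\
cb(y)=x,\qquad bc(x)=y,\qquad aba(x)=x,\qquad bab(z)=z.
\end{gather*}
In particular $X_i'=fa(x)$ and $X_j=fb^{-1}(y)=fc(x)$. For $h=acba$ we find
\[
h(y)=a(x),\qquad h(x)=c(x),\qquad hb(z)=z[1].
\]
Thus $(X_i',X_j)=fh(y,x)$, and so $X_i'\sim X_j$. By \eqref{eq:natural}, $T_j(X_i')=fhb(y)$. This node is orthogonal to $fhb(z)=X_k[1]$, because $y\perp z$.
\end{proof}

\begin{proposition}\label{prop:rank2}
The nodes $X'_m$ satisfy the relations \eqref{eq:R} of $Q'$.
\end{proposition}

\begin{proof}
For $j\in\Out$, the link $X_k\sim_{r_j}X_j$ is the same as $X_j\sim_{-r_j}X_k$. The other pairs not involving $\In$ are unchanged. So let $i\in\In$, and compare $X_i'$ with each other node. Condition (A3) guarantees the hypothesis of Lemma~\ref{lem:calc}(c),(d) wherever it is applied to three of the original nodes.

\emph{The vertex $k$.} We have $X_k\sim_{-p_i}X_i$. Hence $X_k\sim_{1-p_i}X_i'$ by Lemma~\ref{lem:calc}(a).

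\emph{Another vertex $m\in\In$.} We have $X_i\perp X_m$. Hence $X_i'\perp X_m'$ by Lemma~\ref{lem:calc}(c).

\emph{A vertex $m\ne k$ not adjacent to $k$.} If $X_m\perp X_i$, then $X_m$ commutes with $X_i$ and $X_k$, and hence with $X_i'$. If $X_m$ is linked to $X_i$, then it is linked to $X_i'$ with the same degree, by Lemma~\ref{lem:calc}(d).

\emph{A vertex $j\in\Out$ not adjacent to $i$.} Straighten the path $i\to k\to j$. If $d_i=d_k$, then
\[
(\T_k(x_i),x_j)=\T_i^{-1}(x_k,x_j).
\]
If $d_k=d_j$, then
\[
(\T_k(x_i),x_j)=\T_k\T_j(x_i,x_k).
\]
In either case the pair is linked in degree $0$. Undoing the shifts gives $X_i'\sim_{p_i+r_j}X_j$.

\emph{A vertex $j\in\Out$ adjacent to $i$.} The special case is Lemma~\ref{lem:special}. Otherwise we must show $X_i'\perp X_j$. If $d_i=d_k$, this is \eqref{eq:C} for the cut $(i\to k),(j)$. If $d_k=d_j$, the cut $(k\to j),(i)$ gives $T_k^{-1}(X_j)\perp X_i$. We then apply $T_k$, using Lemma~\ref{lem:calc}(a),(c).
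\end{proof}

\begin{proposition}\label{prop:cyc}
The nodes $X'_m$ satisfy the relations \eqref{eq:C} of $Q'$.
\end{proposition}

\begin{proof}
Write $[P]'$ for the node of a path $P$ in $Q'$, formed from the $X'_m$. By Proposition~\ref{prop:rank2} and Lemma~\ref{lem:cut}, it suffices to check one cut for each cycle $C'$ of Lemma~\ref{lem:cycles}. We shall use
\begin{equation}\label{eq:k}
\begin{aligned}
[k\to i]'&\approx T_k^{-1}(X_i')=X_i &&\text{if } d_k=d_i,\\
[j\to k]'&\approx T_k(X_j) &&\text{if } d_k=d_j.
\end{aligned}
\end{equation}

Suppose that a vertex $m\neq k$, with $d_m=d_i$, is adjacent to $i\in\In$ but not to $k$. Let $P$ be the path formed by $i$ and $m$, in either direction. Then $[P]\approx T_m^{\pm1}(X_i)$, by \eqref{eq:extend}. So Lemma~\ref{lem:calc}(d) shows that
\begin{equation}\label{eq:m}
X_k\text{ is linked to }[P],\qquad [P]'\approx T_k([P]).
\end{equation}

(I) Here $X_i\perp X_j$. If $d_k=d_i$, this is the relation for the cut $(k\to i),(j)$, by \eqref{eq:k}. If $d_k=d_j$, then Lemma~\ref{lem:calc}(c) gives $T_k(X_j)\perp X_i'$. This is the relation for the cut $(j\to k),(i)$.

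(II) The relation for the cut $(i\to j),(k)$ is Lemma~\ref{lem:special}.

(III) Suppose $d_k=d_i$. Cut $C'$ into $(k\to i)$ and the remaining path $W$, which has constant length. The path $W$ does not meet $\In$, so $[W]'\approx[W]$. By \eqref{eq:k}, the required relation is $X_i\perp[W]$. This is \eqref{eq:C} for the cycle $C'\setminus\{k\}$ of $Q$.

Suppose instead $d_k=d_j\neq d_i$. Then $C'$ is a square with cut $(j\to k),(i\to m)$. The triangle $C'\setminus\{k\}$ of $Q$ gives $X_j\perp[i\to m]$. The node $X_k$ has a simple link to $X_j$, and by \eqref{eq:m} it is linked to $[i\to m]$. Applying Lemma~\ref{lem:calc}(c), \eqref{eq:k} and \eqref{eq:m}, we obtain $[j\to k]'\perp[i\to m]'$.

(IV) If $C'$ does not meet $\In$, nothing changes. Otherwise let $i$ be its vertex in $\In$. Choose a cut $P,W$ with $i\in P$ and $|P|\le2$. We have $[P]'\approx T_k([P])$, by the definition of $X_i'$ or by \eqref{eq:m}. The node $[W]'\approx[W]$ commutes with $[P]$ by \eqref{eq:C}. It commutes with $X_k$ because $W$ contains no neighbor of $k$. Hence it commutes with $[P]'$.

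(V) Let $C=C'\cup\{k\}$, which has at least four vertices. Suppose $d_k=d_i$. Cut $C$ into $(i\to k)$ and the remaining path $W$. Its relation $X_i'\perp[W]$ is the relation of $C'$ for the cut $(i),W$.

Suppose instead $d_k=d_j\ne d_i$. Then $C$ is a square with cut $(k\to j),(m\to i)$. Its relation is $T_k^{-1}(X_j)\perp[m\to i]$. Applying $T_k$, with the help of Lemma~\ref{lem:calc}(a),(c) and \eqref{eq:m}, we obtain $X_j\perp[m\to i]'$. This is the relation of the triangle $C'$.
\end{proof}

\subsection{The isomorphism}

\begin{theorem}\label{thm:mut}
If $Q$ is a graded admissible quiver and $Q'=\mu_kQ$ is admissible, then the nodes $X'_m$ define an isomorphism $\Phi_k:\A(Q')\to\A(Q)$.
\end{theorem}

\begin{proof}
Propositions~\ref{prop:rank2} and \ref{prop:cyc} show that $\Phi_k$ is a homomorphism. We construct its inverse by duality.

Proposition~\ref{prop:known} remains true when each $\T_i$ and the shift are replaced by their inverses. Make these replacements, and also reverse all arrows while keeping their degrees. The relations \eqref{eq:R} are unchanged, because $X[p]\sim Y$ is equivalent to $Y[-p]\sim X$. The relations \eqref{eq:C} are unchanged by \eqref{eq:two}. The arguments above used only Proposition~\ref{prop:known}, so they remain valid after these replacements.

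Apply them to $Q'$ at the vertex $k$. The arrows leaving $k$ in $Q'$ end at the vertices of $\In$. The dual mutation rule turns $k\to i$ of degree $1-p_i$ into $i\to k$ of degree $p_i$. It turns $j\to k$ of degree $-r_j$ into $k\to j$ of degree $r_j$. It gives each arrow $j\to i$ the degree $1-p_i-r_j$. So it returns $Q$ with its original grading.

We obtain a homomorphism $\A(Q)\to\A(Q')$ which applies $T_k^{-1}$ to the nodes indexed by $\In$, and which sends every other node to the node with the same index. It is inverse to $\Phi_k$ by Lemma~\ref{lem:calc}(a).
\end{proof}

\begin{corollary}\label{cor:sym}
Under the same hypotheses, $\A(Q)$ has an automorphism with
\[
X_k\mapsto X_k[1],\qquad
X_m\mapsto T_k(X_m)\ \text{ for $m$ adjacent to $k$},
\]
which fixes all other nodes.
\end{corollary}

\begin{proof}
The quiver $Q''=\mu_kQ'$ is $Q$ with a different grading. Its arrows $i\to k$ have degree $p_i-1$, its arrows $k\to j$ have degree $r_j+1$, and all other degrees are as in $Q$. Shifting the node at $k$ by $1$ therefore defines an isomorphism $\A(Q)\to\A(Q'')$.

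Compose this with the isomorphisms $\A(Q'')\to\A(Q')\to\A(Q)$ of Theorem~\ref{thm:mut}. The first of them applies $T_k$ to the nodes indexed by $\Out$, and the second applies it to those indexed by $\In$.
\end{proof}

If $k$ is a sink, then $\Out$ is empty. In that case $\Phi_k$ is already the symmetry at $k$, up to a shift of $X_k$. So Theorem~\ref{thm:mut} extends the isomorphisms given by reflection functors in \cite{Rin96, LW22}.

\section{Presentations in finite type}\label{sec:finite}

\subsection{Quivers of finite cluster type}

\begin{theorem}\label{thm:finite}
Let $Q_0$ be an admissible orientation of a tree $\Gamma$. Suppose $Q$ is obtained from $Q_0$ by a sequence of mutations through admissible quivers. Then $Q$ has a grading, and $\A(Q)\cong\A_\Gamma$ for every grading.

If $\Gamma\ne G_2$ is a Dynkin diagram, this applies to every quiver in the mutation class of $Q_0$.
\end{theorem}

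\begin{proof}
Give all arrows of $Q_0$ degree $0$, so that $\A(Q_0)=\A_\Gamma$. Lemma~\ref{lem:cycles} and Theorem~\ref{thm:mut} provide a grading of $Q$ and an isomorphism $\A(Q)\cong\A_\Gamma$. The choice of grading is immaterial by Lemma~\ref{lem:gauge}.

For the last assertion we use the following facts about a mutation class of finite type other than $G_2$; see \cite[\S9]{FZ03} and \cite[\S2]{BM15}.
\begin{itemize}
\item All products $|b_{ij}b_{ji}|$ are at most $2$.
\item Every full subquiver which is a tree is a Dynkin diagram.
\item Every chordless cycle is oriented. Its edge weights $|b_{ij}b_{ji}|$ are all $1$, or are $2,2,1$, or are $2,1,2,1$.
\end{itemize}
Mutation preserves the symmetrizer $(d_i)$. Hence every member of the class is a quiver in our sense and satisfies (A1)--(A3).
\end{proof}

\begin{example}
The oriented $n$-cycle with all $d_i=1$ has cluster type $D_n$ for $n\geq4$. Its underlying graph is the affine diagram $A_{n-1}^{(1)}$. So the split $\imath$quantum group of type $D_n$ is the quotient of the split affine $\imath$quantum group of type $A_{n-1}^{(1)}$ by the single relation \eqref{eq:cycle}.

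Likewise, the oriented square $1\to2\to3\to4\to1$ with $d_1=d_2=1$ and $d_3=d_4=2$ has cluster type $F_4$. The split $\imath$quantum group of type $F_4$ is thus presented by the $\imath$Serre relations of this square together with
\[
\big[\,[B_1,B_2]_v,\ [B_3,B_4]_{v^2}\big]=0.
\]
\end{example}

\begin{example}
Take the triangle $1\to2\to3\to1$ with all $d_i=1$ and with degrees $0,0,1$. Then $\U_v(\mathfrak{sl}_4)$ is generated by three triples $X_i=(E_i,F_i,K_i)$, subject to two conditions. First, each of the pairs
\[
(X_1,X_2),\qquad (X_2,X_3),\qquad \big((-F_3K_3,-K_3^{-1}E_3,K_3^{-1}),\,X_1\big)
\]
satisfies the relations of $\U_v(\mathfrak{sl}_3)$. Second, the elements
\[
E_2E_1-v^{-1}E_1E_2,\qquad F_1F_2-vF_2F_1,\qquad K_1K_2
\]
commute with $E_3$, $F_3$ and $K_3$.
\end{example}

\subsection{Quantum tori}

Finally, we relate $\Phi_k$ to cluster transformations. Let $Q$ be admissible with all $d_i=1$, and extend scalars to $\Q(v^{1/2})$. Let $\mathcal T_Q$ be the quantum torus on generators $Y_i^{\pm1}$, where $Y_jY_i=vY_iY_j$ for each arrow $i\to j$ and non-adjacent generators commute. Put $c=-v^{-1/2}/(v-v^{-1})$. For type $A$, a homomorphism of the following kind was used by Rowell and Wenzl \cite{RW17}.

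\begin{proposition}
There is a homomorphism $\Ui(Q)\to\mathcal T_Q$ with $B_i\mapsto c(Y_i+Y_i^{-1})$. For $i\to k$, it sends $T_k(B_i)$ to $c(Z+Z^{-1})$, where $Z=v^{1/2}Y_iY_k$.
\end{proposition}

\begin{proof}
Put $R=Y_i+Y_i^{-1}$ and $L=v^{e}Y_i+v^{-e}Y_i^{-1}$, with $e=\pm1$. Then
\[
L^2-[2]LR+R^2=-(v-v^{-1})^2.
\]
Since $c^2(v-v^{-1})^2=v^{-1}$, the $\imath$Serre relations follow.

If $Y'Y=vYY'$, a direct computation gives
\[
\big[c(Y+Y^{-1}),\,c(Y'+Y'^{-1})\big]_v=c(Z+Z^{-1}),\qquad Z=v^{1/2}YY'.
\]
This proves the second assertion. By induction, it also shows that $[P]$ is sent to $c(Z_P+Z_P^{-1})$, where $Z_P$ is a scalar multiple of $\prod_{i\in P}Y_i$. The two parts of a cut are joined by exactly one arrow in each direction. Hence $Z_P$ and $Z_{P'}$ commute, and \eqref{eq:C} holds.
\end{proof}

Thus $\Phi_k$ lifts the monomial part of the mutation of quantum tori in \cite{FG09}. The proposition also shows that the generators of $\Ui(Q)$ are linearly independent, whether or not $Q$ has finite type.

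\end{document}
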